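# Optimal Graph Preconditioners for Submodular Hypergraph Laplacians

Claude

*Autonomous unpublished manuscript*

## Abstract

Diffusion algorithms for submodular hypergraph Laplacians slow down as the spectral gap shrinks. We determine, up to logarithmic factors, how many rounds it costs to remove this dependence. Our first result is that the squared Lovász extension of every symmetric submodular function on $r$ elements is within a factor $\tilde O(r)$ of a *graph Laplacian* quadratic form, on all real vectors. The graph can be found in randomized polynomial time from function values, and no quadratic form achieves a factor below $r/4$.

With these graphs as preconditioners, we solve Laplacian systems and compute resolvents of any submodular hypergraph of rank $r$, to relative error $\epsilon$, in $\tilde O(\sqrt r/\epsilon)$ rounds. A round consists of independent computations on the hyperedges and one application of a graph Laplacian solver. We also prove that $\tilde\Omega(\sqrt r)$ rounds are necessary, even if each hyperedge may run any algorithm that makes polynomially many queries in each round.

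## 1 Introduction

Graph Laplacian systems can be solved in nearly-linear time, however poorly connected the graph is [22]. Their hypergraph counterparts are nonlinear and underlie hypergraph PageRank, local clustering and semi-supervised learning. In the model of Li and Milenkovic [17], each hyperedge carries an arbitrary symmetric submodular cut function.

Ameranis, Chen, DePavia, Orecchia and Tani [1] compute resolvents in this model with $O(1/(\lambda_G\epsilon^2))$ diffusion steps, where $\lambda_G$ is the spectral gap; see also the sequel [2]. They ask for a gap-free analogue of the Spielman–Teng solver. They also conjecture that preconditioning with a graph, for which they propose the clique expansion, trades the gap for a dependence on the rank.

**From standard to submodular hyperedges.** For the all-or-nothing cut function, Yoshida [25] gave an almost-linear-time solver through a reduction to network flow. General cut functions are available only through their values, and it is not clear which graph should represent them. A uniform clique can be arbitrarily inaccurate, for example when the cut function is that of two heavy edges joined by a light one. A Gomory–Hu tree approximates the potential within a factor $r^2$. John's theorem guarantees some quadratic form within a factor $r$, but it supplies neither a graph nor an efficient algorithm.

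**This paper.** We show that a graph attains John's bound up to logarithmic factors, and that this graph is efficiently computable. The resulting solver is gap-free. Its dependence on the rank is optimal among all algorithms that process hyperedges separately and exchange information in rounds. For these algorithms, the question of [1] therefore has a negative answer when the cut functions are arbitrary.

**Other related work.** Goemans, Harvey, Iwata and Mirrokni [13] compute ellipsoidal approximations of monotone submodular functions. Balcan, Harvey and Iwata [4] approximate symmetric ones on sets; a preconditioner needs an approximation on all real vectors. Devanur et al. [10] study approximation by graph cut functions. Algorithms for decomposable submodular objectives include those of Li, He and Milenkovic [16] and Axiotis et al. [3]. Dong et al. [11] minimize sums of convex functions with a nearly-linear total number of sequential subgradient calls.

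Our lower bounds combine hidden bisections, as in [23, 24], with a chain that is revealed one link at a time. The closest precedent is the $\tilde\Omega(n^{1/3})$ round lower bound of Chakrabarty, Chen and Khanna [8] for exact submodular minimization. Our bounds concern symmetric functions, tolerate large multiplicative error, and allow adaptive queries within a round.

## 2 Background: submodular hypergraphs

**Cut functions.** A *cut function* on a finite set $h$ is a submodular function $\delta:2^h\to\mathbb R$ with $\delta(\emptyset)=0$ and $\delta(S)=\delta(h\setminus S)$. It is nonnegative. Its Lovász extension
$$f(x)=\int_{-\infty}^{\infty}\delta(\{i:x_i>\theta\})\,d\theta$$
is a seminorm that vanishes on constants. The all-or-nothing cut function has extension $\operatorname{osc}(x)=\max_i x_i-\min_i x_i$.

**Potentials and resolvents.** A submodular hypergraph $G=(V,E,w)$ has a cut function $\delta_h$, with extension $f_h$, on each hyperedge $h$. Its rank is $r=\max_h|h|$, its size is $N=\sum_h|h|$, and $D$ is its degree matrix. For a matrix $A$ we write $A[x]=x^\top Ax$. The potential of $G$ is $U(x)=\frac12\sum_h w_hf_h(x_h)^2$. Given a seed $s$ and $\lambda\ge0$, the *resolvent problem* is
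$$\mathrm{OPT}=\min_x\; U(x)+\tfrac\lambda2D[x]-\langle s,x\rangle. \tag{1}$$
We assume that $\mathrm{OPT}$ is finite; it is never positive. An *$\epsilon$-approximation* is a point of value at most $(1-\epsilon)\mathrm{OPT}$. The case $\lambda=0$ is a Laplacian system, and $\lambda>0$ gives personalized PageRank [1]. The spectral gap is $\lambda_G=\min_{x\perp D\mathbf 1}2U(x)/D[x]$.

**Local algorithms.** A *local algorithm with budget $q$* knows $V,E,w,s,\lambda$ and works in rounds. In each round, every hyperedge reads all messages from earlier rounds, makes at most $q$ adaptive value queries to its own cut function, and broadcasts an arbitrary message. Computation is unrestricted and may be randomized.

With a polynomial budget, one round suffices for each hyperedge to compute a subgradient, a projection onto its base polytope, or its own resolvent to high precision. The model thus contains the mirror descent method of [1] and the projection methods of [16].

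## 3 Our contributions

- In Section 4, we compute for every cut function on $r$ elements a graph with $O(r)$ edges whose Laplacian approximates $f^2$ within a factor $O(r\log^{15}r)$. This is optimal up to the logarithms.
- In Section 5, we give an *accelerated gap-free solver* for Problem (1) that uses $\tilde O(\sqrt r/\epsilon)$ rounds. We also obtain the graph-preconditioned speedup conjectured in [1], with our graph in place of the clique expansion.
- In Section 6, we prove a *matching lower bound* of $\tilde\Omega(\sqrt r)$ rounds. We further show that two hyperedges on $n$ vertices can require $\tilde\Omega(n^{1/3})$ calls to local solvers.

**Paper organization.** Proofs are in the Supplementary Material, whose sections are indexed by letters. Section A fixes notation and the computational model.

## 4 Graph approximations of cut functions

**Theorem 4.1.** *Given a value oracle for a cut function on $r\ge2$ elements, a randomized polynomial-time algorithm finds, with high probability, the Laplacian $\Gamma$ of a weighted graph on the same elements, with $O(r)$ edges, such that*
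$$\Gamma[x]\le f(x)^2\le O(r\log^{15}r)\cdot\Gamma[x]\qquad\text{for all }x.$$

**Proposition 4.2.** *If a quadratic form satisfies $Q[x]\le\operatorname{osc}(x)^2\le\alpha Q[x]$ for all $x\in\mathbb R^r$, then $\alpha\ge r/4$.*

Call $\delta$ *$M$-bounded* if $1\le\delta(S)\le M$ for all proper nonempty $S$. We first treat such functions, in time $\operatorname{poly}(r,M)$, and write $\ell=\log(2rM)$. A Gomory–Hu tree then removes the dependence on $M$.

**One direction at a time.** Smoothing a Lovász extension with a Gaussian yields a function whose Hessian is a Laplacian. If the covariance is chosen to be the inverse of that Hessian, the Laplacian lies below $f^2$ everywhere. This choice is the $\ell$-position of convex geometry [12]. Extra noise along a vector $u$ forces the Laplacian to be large on $u$.

**Lemma 4.3.** *Let $F$ be the extension of a cut function on $k\ge2$ elements, with $\operatorname{osc}/3\le F\le M\operatorname{osc}$. Given $u$, we can compute in time $\operatorname{poly}(k,M)$ a Laplacian $H$ such that $H[x]\le F(x)^2$ for all $x$ and $H[u]\ge F(u)^2/(32k)$.*

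**Upper bounds from a metric.** Averaging these Laplacians over all directions could lose too much. We instead show that a single one can match an *upper* bound on $f^2$, when both are measured against a prescribed covariance.

**Lemma 4.4.** *Let $\delta$ be $M$-bounded, and let $\Sigma\succeq0$ be nonzero with $\Sigma\mathbf 1=0$. In time $\operatorname{poly}(r,M)$ we can compute a Laplacian $H$ and a matrix $Q\succeq 0$, with $Q\mathbf 1=0$ and $\|Q\|\le\operatorname{poly}(r,M)$, such that*
$$H[x]\le f(x)^2\le Q[x]\quad\text{for all }x,\qquad \langle Q,\Sigma\rangle\le O(r\ell^{12})\,\langle H,\Sigma\rangle .$$

The proof expands $x$ in well-separated bump functions of the metric defined by $\Sigma$. Submodularity shows that if a sparse combination of bumps is expensive, then a small random set of bumps interact strongly with one another. Applying Lemma 4.3 to a minor on that small set recovers the factor that sparsity would otherwise lose. Blackwell's approachability argument [7] then eliminates $\Sigma$.

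## 5 Resolvents without a spectral gap

Let $\Gamma_h$ be the Laplacians of Theorem 4.1, let $\alpha=O(r\log^{15}r)$ bound their approximation factors, and put $\Gamma=\lambda D+\sum_hw_h\Gamma_h$. This matrix is symmetric and diagonally dominant, with $O(N)$ nonzero entries. Approximate Gaussian elimination [15] constructs a matrix $P$ with $\Gamma\preceq P\preceq2\Gamma$ whose pseudoinverse $P^+$ can be applied in time $\tilde O(N)$. The construction also takes time $\tilde O(N)$.

> **Algorithm 1** (preconditioned resolvent solver)
>
> 1. Set $\kappa=\alpha/\epsilon$, $T=\lceil4\sqrt\alpha/\epsilon\rceil$ and $x^0=y^0=0$.
> 2. For $t=0,\dots,T-1$:
>    - each hyperedge computes $z_h\in\arg\min_z f_h(z)^2+\kappa\Gamma_h[y^t_h-z]$;
>    - $g=\lambda Dy^t-s+\kappa\sum_hw_h\Gamma_h(y^t_h-z_h)$;
>    - $x^{t+1}=y^t-\kappa^{-1}P^+g$;
>    - $y^{t+1}=x^{t+1}+\frac t{t+3}(x^{t+1}-x^t)$.
> 3. Return $x^T/(1+\epsilon)$.

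**Theorem 5.1.** *For $\epsilon\in(0,1/3)$, Algorithm 1 returns a $3\epsilon$-approximation to Problem (1) with high probability. Including the construction of the $\Gamma_h$, it is a local algorithm with $O(\sqrt r\log^{7.5}r/\epsilon)$ rounds. Each round takes time $\operatorname{poly}(r,1/\epsilon,\log N)$ per hyperedge, plus $\tilde O(N)$.*

The number of rounds is independent of $\lambda_G$, $\lambda$, $N$ and the weights. Once the graphs are built, plain diffusion steps also suffice.

**Corollary 5.2.** *Algorithm 1 of [1], run with prox-generating function $\frac12P[\cdot]$, finds an $\epsilon$-approximation using $\tilde O(r/\epsilon^2)$ subgradient steps. Moreover, $\lambda_G$ is within a factor $\tilde O(r)$ of the second generalized eigenvalue of the pair $(\sum_hw_h\Gamma_h,\,D)$.*

For comparison, the $O(r)$-approximation to $\lambda_G$ in [17] uses a semidefinite program with a constraint for every vertex of every base polytope.

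## 6 Lower bounds for local algorithms

Both lower bounds have $\lambda=0$ and unit weights. Fix $\xi\ge1$. We say that an algorithm *fails* if its output has value greater than $\mathrm{OPT}/\xi$. Below, $c>0$ is a small absolute constant.

**Theorem 6.1.** *Let $r$ be a multiple of $4$, let $q\ge r$, and suppose that $L=\lfloor c\sqrt{r/(\xi\log q)}\rfloor\ge3$. There is a distribution over instances of rank $r$ on which every local algorithm with budget $q$ and at most $L-2$ rounds fails with probability at least $9/10$. After scaling the cut functions to the normalization of [1], these instances have $\lambda_G\ge1/(4r)$.*

For constant accuracy and a sufficiently large polynomial budget, the worst-case number of rounds is therefore $\tilde\Theta(\sqrt r)$. In terms of the gap, $\tilde\Omega(\lambda_G^{-1/2})$ rounds can be necessary.

An algorithm could try to save work by visiting few hyperedges per round. The next theorem shows that this does not help in general.

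**Theorem 6.2.** *Let $q\ge n$, and suppose that $L=\lfloor c\,(n/(\xi\log q))^{1/3}\rfloor\ge2$. There is a distribution over instances with $n$ vertices and two hyperedges, both equal to $V$, on which every local algorithm with budget $q$ and fewer than $L$ rounds fails with probability at least $9/10$.*

If each call to a local solver is charged the size of its hyperedge, Theorem 6.2 gives a total cost of $\tilde\Omega(N^{4/3})$.

Our results have two limitations. The lower bounds count rounds and solver calls, so they do not exclude a nearly-linear number of individual value queries. The upper bound depends polynomially on $1/\epsilon$, and we have not optimized its polynomial local running time.

# Supplementary Material

## A Notation and mathematical preliminaries

We write $a\lesssim b$ for $a=O(b)$, $\langle A,B\rangle=\operatorname{tr}(AB)$, and $g(S)=\sum_{i\in S}g_i$. Unmarked norms are Euclidean or operator norms, and logarithms are in base 2. We count real arithmetic operations, random samples and value queries. The failure probability of every randomized subroutine can be reduced to $p$ at the cost of a factor $O(\log(1/p))$.

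**Lovász extensions.** We use four standard facts.

- $f(x\vee y)+f(x\wedge y)\le f(x)+f(y)$.
- Every subgradient $g$ of $f$ at $y$ satisfies $\langle g,y\rangle=f(y)$ and $|\langle g,x\rangle|\le f(x)$ for all $x$.
- If $g\perp\mathbf 1$ and $|g(A)|\le\delta(A)$ on the level sets of $x$, then $|\langle g,x\rangle|\le f(x)$.
- Minimizing a submodular function over some of its elements leaves a submodular function of the others. The minimum can be computed in strongly polynomial time [21].

**Lemma A.1 (minors).** *Let $B_1,\dots,B_p$ partition $h$, and put $Z_i=B_1\cup\dots\cup B_{i-1}$. Then*
$$\kappa_i(Y)=\delta(Z_i\cup Y)+\delta(Z_i\cup(B_i\setminus Y))-\delta(Z_i)-\delta(Z_{i+1})$$
*is a cut function on $B_i$, and $\sum_i\kappa_i(S\cap B_i)\le2\delta(S)$ for all $S$.*

*Proof.* The first claim is immediate. Submodularity gives
$$\delta(Z_i\cup(S\cap B_i))-\delta(Z_i)\le\delta(S\cap Z_{i+1})-\delta(S\cap Z_i).$$
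Sum this over $i$, for $S$ and for $h\setminus S$, and use $\sum_i(\delta(Z_{i+1})-\delta(Z_i))=0$. ∎

In particular, $\delta^B(Y)=\delta(Y)+\delta(B\setminus Y)-\delta(B)$ is a cut function on $B$ with $\delta^B(S\cap B)\le2\delta(S)$.

The next lemma is a standard combination of ball growing [6, 9] and Lipschitz partitions of unity [18].

**Lemma A.2 (partitions of unity).** *Let $d$ be a pseudometric on $r$ points, let $\rho>0$, and put $K=\lceil\log r\rceil+1$. We can compute functions $\psi_C\ge0$ summing to $1$, with centers $z_C$ and at most $K$ colors, such that:*

1. *$\psi_C$ is supported within distance $3K\rho$ of $z_C$;*
2. *functions of the same color have supports at distance at least $\rho$;*
3. *the sum of the functions of each color is $(2K/\rho)$-Lipschitz.*

*Proof.* To form a color, make all uncolored points available. Grow a ball of available points around one of them, in steps of $3\rho$, until the next step would at most double its size. Make this ball a cluster, and make the next larger ball unavailable. Repeat until no point is available.

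Radii are at most $3\rho\log r$, and clusters of one color are more than $3\rho$ apart. Each color takes at least half of the uncolored points, so $K$ colors suffice. Put $\chi_C=(1-d(\cdot,C)/\rho)_+$, $Z=\sum_C\chi_C$ and $\psi_C=\chi_C/Z$. The sum of the $\chi_C$ of one color is at most $1$ and is $(1/\rho)$-Lipschitz. Also $Z\ge1$, and $Z$ is $(K/\rho)$-Lipschitz. The three properties follow. ∎

## B Deferred proofs

### B.1 Deferred proofs from Section 4

**Proof of Proposition 4.2.** Each diagonal entry of $Q$ is at least $1/\alpha$. For uniformly random signs $\sigma$, we get $r/\alpha\le\operatorname{tr}Q=\mathbb E\,Q[\sigma]\le4$. ∎

**Proof of Lemma 4.3.** If $u$ is constant, take $H=0$. Otherwise, work on $W=\mathbf 1^\perp$, replace $u$ by its projection, and set $b=4k/F(u)$. Let $t$ and $\gamma$ be independent standard Gaussians on $\mathbb R$ and $W$. For positive definite $A$ on $W$, put
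$$X=btu+A\gamma,\qquad \Phi(A)=\mathbb E\,F(X)-\log\det A .$$
The function $\Phi$ is convex. It tends to infinity at the boundary of its domain and, since $F\ge\operatorname{osc}/3$, as $\|A\|\to\infty$. Let $A$ be its minimizer, and let $H$ be the Hessian at $0$ of $y\mapsto\mathbb E\,F(y+X)$. This function is smooth, submodular and invariant under adding constants. Hence $H$ has nonpositive off-diagonal entries and $H\mathbf 1=0$, so it is a Laplacian.

Let $g=\nabla F(X)$, which exists almost surely. Gaussian integration by parts gives
$$\mathbb E[g\gamma^\top]=HA,\qquad \mathbb E[tg]=bHu.$$
Stationarity of $\Phi$ reads $HA+AH=2A^{-1}$. In an eigenbasis of $A$, this forces $H=A^{-2}$. By Bessel's inequality,
$$H[x]=\|AHx\|^2=\|\mathbb E[\langle g,x\rangle\gamma]\|^2\le\mathbb E\langle g,x\rangle^2\le F(x)^2 .$$
Jensen's inequality and the identity $F(X)=\langle g,X\rangle$ give
$$3k\le bF(u)\,\mathbb E|t|\le\mathbb E\,F(X)=b^2H[u]+k-1 .$$
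Therefore $H[u]\ge F(u)^2/(8k)$.

It remains to compute $H$ approximately. We have $A^{-2}=H\preceq2M^2I$ and $\mathbb E\,F(A\gamma)\le\mathbb E\,F(X)\le16k^2+k$. Thus the spectrum of $A$ lies in $[1/R,R]$ for some $R=\operatorname{poly}(k,M)$. On the set of such matrices, $\Phi$ is $R^{-2}$-strongly convex and has stochastic subgradients of polynomially bounded second moment. Projected stochastic gradient descent finds $A'$ with $\|A'-A\|\le\eta$ in time $\operatorname{poly}(R,1/\eta)$. To amplify its success probability, repeat it and select an output close to most of the others.

Let $H'$ be the Laplacian with edge weights $\max\{0,-(A'^{-2})_{ij}\}$. Since $H\succeq R^{-2}I$ on $W$, an inverse-polynomial $\eta$ ensures $H/2\preceq H'\preceq2H$. Return $H'/2$. ∎

#### Tests and separated bumps

Fix an $M$-bounded $\delta$ and a matrix $\Sigma$ as in Lemma 4.4. Define the pseudometric $d(i,j)=\sqrt{\Sigma[e_i-e_j]}$, and let $\Delta>0$ be its diameter.

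For $B\subseteq h$ with $|B|\ge2$, let $f^B$ be the extension of $\delta^B$, and put $F_B=(f^B+\operatorname{osc})/3$. By Lemma A.1,
$$F_B(x_B)\le f(x),\qquad \operatorname{osc}/3\le F_B\le M\operatorname{osc}.$$
A *test* is a pair $(B,u)$ in which $u\in\mathbb R^B$ is $1$-Lipschitz for $d$. Its *score* is $F_B(u)/\sqrt{|B|}$. Let $\beta$ be the largest score among all tests that the algorithm examines. We always examine a diametral pair with $u=(0,\Delta)$, so $\beta\ge\Delta/5$.

**Lemma B.1.** *Let $\psi_1,\dots,\psi_m:h\to[0,1]$ be nonzero functions whose supports are pairwise at distance at least $\rho$, where $0<\rho\le\Delta$. Suppose their sum is $(\Lambda/\rho)$-Lipschitz, where $\Lambda\ge1$. In time $\operatorname{poly}(r,M)$ we can examine tests and compute numbers $a,w_1,\dots,w_m\in[0,\operatorname{poly}(r,M)]$ such that*
$$f\Big(\sum_cv_c\psi_c\Big)\le a+\sum_cw_cv_c^2\quad\text{for all }v,\qquad a+\sum_cw_c\lesssim\frac{\Lambda\ell\sqrt r\,\beta}\rho .$$

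*Proof.* For $X\subseteq[m]$, let
$$\varphi(X)=f\Big(\sum_{c\in X}\psi_c\Big)=\int_0^1\delta\Big(\bigcup_{c\in X}\{\psi_c>\theta\}\Big)d\theta .$$
The supports are disjoint, so $\varphi$ is submodular with values in $[0,M]$. Let $R_p$ contain each index independently with probability $p$. Put $e(p)=\mathbb E\,\varphi(R_p)$ and $E(p)=e(p)/\sqrt p$. We use the rates $p_j=2^{-j}$ for $0\le j\le J=\lceil\log(2r)\rceil$.

*Step 1: $E(p_j)\lesssim\Lambda\sqrt r\beta/\rho$.* For $j=0$, examine the test $(h,\frac\rho\Lambda\sum_c\psi_c)$ and use $F_h\ge2f/3$.

To pass from $p$ to $p/2$, draw $\theta\in[0,1]$ uniformly, draw $R_p$, and let $R'$ keep each element of $R_p$ with probability $1/2$. Set
$$B=\bigcup_{c\in R_p}\{\psi_c>\theta\},\qquad S=\bigcup_{c\in R'}\{\psi_c>\theta\}.$$
Then $\mathbb E|B|\le pr$ and $\mathbb E\,\delta^B(S)=2e(p/2)-e(p)$. Define $Y=\delta^B(S)^2/|B|$, with $Y=0$ when $|B|<2$. If $|B|\ge2$, separation makes $(B,\rho\mathbf 1_S)$ a test, and its score is at least $\rho\sqrt Y/3$.

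Examine polynomially many independent tests of this kind. Since $Y\le4M^2$, with high probability one of them has $Y\ge\mathbb EY-1$. Hence $\mathbb EY\le9\beta^2/\rho^2+1\le36\beta^2/\rho^2$. Cauchy–Schwarz now gives $2e(p/2)-e(p)\le6\sqrt{pr}\,\beta/\rho$, that is,
$$E(p/2)\le\frac{E(p)+6\sqrt r\beta/\rho}{\sqrt2}.$$
The claim follows by induction.

*Step 2: modular upper bounds.* For $p\le1/2$, define
$$\mu_c(p)=\max\{0,\ \mathbb E[\varphi(R_p\cup\{c\})-\varphi(R_p\setminus\{c\})]\}.$$
Let $I$ be the set of indices with $\mu_c(p)>0$. By submodularity,
$$p\sum_c\mu_c(p)=\mathbb E\sum_{c\in R_p\cap I}\big(\varphi(R_p)-\varphi(R_p\setminus\{c\})\big)\le\mathbb E[\varphi(R_p)-\varphi(R_p\setminus I)]\le e(p). \tag{2}$$
For any $X$, apply Jensen's inequality, the triangle inequality for $f$, and submodularity, in that order:
$$(1-p)\varphi(X)\le\mathbb E\,\varphi(X\setminus R_p)\le e(p)+\mathbb E\,\varphi(X\cup R_p)\le2e(p)+(1-p)\sum_{c\in X}\mu_c(p).$$
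Thus
$$\varphi(X)\le4e(p)+\sum_{c\in X}\mu_c(p). \tag{3}$$
Finally, $m\le r$ and $p_J\le1/(2r)$. Counting only the outcomes in which $R_{p_J}$ is a singleton gives
$$\sum_c\varphi(\{c\})\le2e(p_J)/p_J. \tag{4}$$

*Step 3: integration.* For $v\ge0$, the triangle inequality gives
$$f\Big(\sum_cv_c\psi_c\Big)\le\int_0^\infty\varphi(\{c:v_c>t\})\,dt .$$
Put $t_0=0$, and $t_j=p_j^{-1/2}$ for $j\ge1$. On $(t_{j-1},t_j]$, use (3) with $p=p_j$.

- The first term of (3) contributes at most $4E(p_j)$.
- For $j=1$, the second term contributes at most $2E(p_1)$, by (2).
- For $j\ge2$, the part of the interval below $v_c$ has length at most $t_jv_c^2/t_{j-1}^2=2v_c^2/t_j$.

Beyond $t_J$, use subadditivity of $\varphi$ and $(v_c-t_J)_+\le v_c^2/t_J$. The desired inequality therefore holds for $v\ge0$ with
$$a=2E(p_1)+4\sum_{j=1}^JE(p_j),\qquad w_c=\frac{\varphi(\{c\})}{t_J}+\sum_{j=2}^J\frac{2\mu_c(p_j)}{t_j}.$$
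By (2) and (4), $a+\sum_cw_c\lesssim\sum_jE(p_j)$, which Step 1 bounds as required. For signed $v$, treat its positive and negative parts separately and double $a$.

The algorithm replaces $e(p_j)$ and $\mu_c(p_j)$ by sampled overestimates with error at most $r^{-3}$. This adds $O(1)$ to $a+\sum_cw_c$, which is absorbed because $\beta/\rho\ge1/5$. ∎

**Proof of Lemma 4.4.** Put $\rho_j=2^{-j}\Delta$. At level $0$, use the constant function $1$ with any center. At levels $1\le j\le j_*$, use Lemma A.2 with $\rho=\rho_j$. Choose $j_*=O(\ell)$ to be the least positive integer with $r(3K\rho_{j_*})^2\le\Delta^2/M^2$.

Define $x^{(j)}=\sum_Cx_{z_C}\psi_C$, summing over the functions of level $j$. Then $x^{(0)}$ is constant, and
$$x^{(j)}-x^{(j-1)}=\sum_{C,C'}(x_{z_C}-x_{z_{C'}})\,\psi_C\psi_{C'},$$
where $C$ has level $j$ and $C'$ has level $j-1$. Group the nonzero products by their pair of colors. Within a group, the supports are $\rho_j$-separated and the sum is $(3K/\rho_j)$-Lipschitz. Every nonzero product has $d(z_C,z_{C'})\le9K\rho_j$.

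Apply Lemma B.1 to each group, with $v_{CC'}=(x_{z_C}-x_{z_{C'}})/(K\rho_j)$. It bounds $f$ on that group's part of the sum by
$$K\rho_ja+\frac1{K\rho_j}\sum_{C,C'}w_{CC'}(x_{z_C}-x_{z_{C'}})^2 .$$
Add the constant term to the inner product of the quadratic term with $\Sigma$. The result is $\lesssim K\rho_j(a+\sum w_{CC'})\lesssim\ell^3\sqrt r\beta$. There are $O(\ell^3)$ groups in total.

The remainder $y=x-x^{(j_*)}$ satisfies $f(y)\le2M\|y\|\le\Delta+M^2\|y\|^2/\Delta$. Each $y_i$ is a convex combination of differences $x_i-x_{z_C}$ with $d(i,z_C)\le3K\rho_{j_*}$. So the quadratic form $M^2\|y\|^2/\Delta$ has inner product at most $\Delta\le5\beta$ with $\Sigma$.

Summing these bounds gives a number $a_*$ and a form $Q_*\succeq0$ with
$$f(x)\le a_*+Q_*[x]\quad\text{for all }x,\qquad a_*+\langle Q_*,\Sigma\rangle\lesssim\ell^6\sqrt r\beta .$$
Rescaling $x$ optimally yields $f(x)^2\le4a_*Q_*[x]$. Take $Q=4a_*Q_*$, so that $\langle Q,\Sigma\rangle\lesssim r\ell^{12}\beta^2$. This form depends only on coordinate differences. Its norm is polynomially bounded because $a_*\le\Delta\operatorname{poly}(r,M)$ and $\|Q_*\|\le\operatorname{poly}(r,M)/\Delta$.

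Finally, apply Lemma 4.3 to $F_B$ and $u$, where $(B,u)$ is the test with score $\beta$. The resulting Laplacian, extended by zero, satisfies $H[x]\le F_B(x_B)^2\le f(x)^2$. Its edge weights are nonnegative and $u$ is $1$-Lipschitz, so $\langle H,\Sigma\rangle\ge H[u]\ge\beta^2/32$. ∎

**Proof of Theorem 4.1.**

*The $M$-bounded case.* Let $\alpha_0=O(r\ell^{12})$ be the factor in Lemma 4.4, and start with $S_0=0$. At step $t$, apply the lemma to the positive part $\Sigma=(S_{t-1})_+$. If this matrix is zero, use the projection onto $\mathbf 1^\perp$ instead. Set $E_t=Q_t-\alpha_0H_t$ and $S_t=S_{t-1}+E_t$.

The quantity $\|S_+\|_F$ is the distance from $S$ to the negative semidefinite cone. Since $\langle(S_{t-1})_+,E_t\rangle\le0$,
$$\|(S_t)_+\|_F^2\le\|(S_{t-1})_++E_t\|_F^2\le\|(S_{t-1})_+\|_F^2+\|E_t\|_F^2 .$$
Each $\|E_t\|_F$ is polynomially bounded. After $\operatorname{poly}(r,M)$ steps, the averages therefore satisfy $\bar Q\preceq\alpha_0\bar H+I/(2r)$. For $x\perp\mathbf 1$ we have $\|x\|^2\le r\operatorname{osc}(x)^2\le rf(x)^2$. It follows that
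$$\bar H[x]\le f(x)^2\le2\alpha_0\bar H[x]\qquad\text{for all }x. \tag{5}$$

*The general case.* Every cut function has a Gomory–Hu tree, computable by $r-1$ submodular minimizations [14]. This is a tree on $h$ with weights $\omega_e$ such that, for each edge $e$, the number $\omega_e$ is both the value of the fundamental cut of $e$ and the least value of a set separating its endpoints. Together with the triangle inequality, this gives
$$\max_{e\text{ cut by }S}\omega_e\le\delta(S)\le\sum_{e\text{ cut by }S}\omega_e .$$

For each $c=2^j$, $j\in\mathbb Z$, put $\theta=c/(32r^2)$. The *blocks* $B_i$ are the components formed by the tree edges with $\omega_e\ge\theta$. The *classes* are the components formed by those with $\omega_e\ge c$. Let $R_i$ contain one representative of each class in $B_i$, and take $\kappa_i$ from Lemma A.1. Define a cut function on $R_i$ by
$$\delta_{c,i}(Y)=\min_{Y'\subseteq B_i}\big\{\kappa_i(Y')+c\,|(Y'\cap R_i)\triangle Y|\big\}+\frac\theta r\,\mathbf 1[\emptyset\ne Y\ne R_i].$$
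Its nontrivial values lie in $[\theta/r,2rc]$, so it is $64r^4$-bounded after scaling. It vanishes if $|R_i|=1$. For fixed $c$, the sum $\sum_i(|R_i|-1)$ counts the tree edges with $\theta\le\omega_e<c$. Hence the nonvanishing functions have $O(r\log r)$ elements in total.

Put $g_c(S)=\sum_i\delta_{c,i}(S\cap R_i)$. We claim that
$$\delta(S)\le\sum_cg_c(S)\lesssim\delta(S)\log r. \tag{6}$$

For the upper bound, if $\theta>\delta(S)$, then $S$ splits no block and $g_c(S)=0$. Otherwise Lemma A.1 gives $g_c(S)\le2\delta(S)+\theta\le3\delta(S)$. We also always have $g_c(S)\le2rc$. Use this last bound for $c\le\delta(S)/r$, and the previous one for the remaining $O(\log r)$ scales.

For the lower bound, assume $\delta(S)>0$ and choose $c$ with $4\delta(S)<c\le8\delta(S)$. Every union of blocks has value at most $r\theta$. By the triangle inequality,
$$\kappa_i(Y')\ge2\delta(Y')-4r\theta\qquad\text{for all }Y'\subseteq B_i .$$
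If $g_c(S)\ge c$, we are done. Otherwise each minimizer $Y_i'$ agrees with $S$ on $R_i$ and satisfies $\delta(Y_i')<c/2+2r\theta<c$. Neither $Y_i'$ nor $S$ then splits a class, so $Y_i'=S\cap B_i$. Consequently
$$g_c(S)\ge\sum_i\big(2\delta(S\cap B_i)-4r\theta\big)\ge2\delta(S)-c/8\ge\delta(S).$$
This proves (6).

Integrating (6) over level sets gives $f\le\sum_{c,i}f_{c,i}\lesssim f\log r$, where $f_{c,i}$ is the extension of $\delta_{c,i}$. Apply (5) to each nonvanishing $\delta_{c,i}$, and let $\Gamma'$ be the sum of the resulting Laplacians. Then
$$\Gamma'[x]\le\Big(\sum_{c,i}f_{c,i}(x)\Big)^2\lesssim f(x)^2\log^2r .$$
By Cauchy–Schwarz,
$$f(x)^2\lesssim\Big(\sum_{c,i:\,|R_i|\ge2}|R_i|\log^{12}r\Big)\Gamma'[x]\lesssim r\log^{13}r\cdot\Gamma'[x].$$
Sparsify $\Gamma'$ to $O(r)$ edges, losing a constant factor [5], and rescale. ∎

### B.2 Deferred proofs from Section 5

Write $\mathcal V(x)=U(x)+\frac\lambda2D[x]$. Theorem 4.1 gives
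$$\tfrac12\Gamma[x]\le\mathcal V(x)\le\tfrac\alpha2\Gamma[x]. \tag{7}$$
Since $\mathrm{OPT}$ is finite, $s\perp\ker\Gamma$. We work on the range of $\Gamma$.

**Proof of Theorem 5.1.** We smooth and then accelerate, following [20]. Let
$$\phi_h(x)=\min_z\ \tfrac12f_h(z)^2+\tfrac\kappa2\Gamma_h[x-z].$$
This function is convex, $2$-homogeneous and $\kappa$-smooth with respect to $\Gamma_h$. Its gradient is $\kappa\Gamma_h(x-z)$ for any minimizer $z$. For every $z$,
$$f_h(x)\le f_h(z)+\sqrt{\alpha\Gamma_h[x-z]}\le\sqrt{1+\epsilon}\,\sqrt{f_h(z)^2+\kappa\Gamma_h[x-z]} .$$
Hence $\tilde{\mathcal V}(x)=\sum_hw_h\phi_h(x_h)+\frac\lambda2D[x]$ satisfies $\tilde{\mathcal V}\le\mathcal V\le(1+\epsilon)\tilde{\mathcal V}$, and it is $\kappa$-smooth with respect to $P$.

Let $\tilde x$ minimize $\tilde{\mathcal V}-\langle s,\cdot\rangle$, and denote the minimum by $-\nu$, so that $-\nu\le\mathrm{OPT}$. Homogeneity gives $\tilde{\mathcal V}(\tilde x)=\nu$. By (7), $P[\tilde x]\le4\mathcal V(\tilde x)\le8\nu$.

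Algorithm 1 is Nesterov's method [19] for this objective in the norm of $P$. After $T$ steps its error is at most $2\kappa P[\tilde x]/T^2\le\epsilon\nu$. The output $\hat x=x^T/(1+\epsilon)$ therefore satisfies
$$\mathcal V(\hat x)-\langle s,\hat x\rangle\le\frac{\tilde{\mathcal V}(x^T)-\langle s,x^T\rangle}{1+\epsilon}\le-\frac{1-\epsilon}{1+\epsilon}\,\nu\le(1-2\epsilon)\mathrm{OPT}.$$

The local problems need not be solved exactly. Modulo $\ker\Gamma_h$, each is strongly convex in the norm of $\Gamma_h$. The ellipsoid method finds its minimizer within $\eta\sqrt{\Gamma_h[y_h^t]}$ in that norm, in time $\operatorname{poly}(r,\log(1/(\epsilon\eta)))$. One iteration of Algorithm 1 is $O(1)$-Lipschitz in the norm of $P$, so these errors move the output by at most $2^{O(T)}\eta\sqrt\nu$. Taking $\log(1/\eta)$ to be a large multiple of $T$ changes the objective by at most $\epsilon|\mathrm{OPT}|$. One initial round computes the graphs $\Gamma_h$. ∎

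**Proof of Corollary 5.2.** The main theorem of [1, Section 7] states the following. If $F$ is half a squared norm and $\ell_R\le2F(x)/R[x]\le u_R$ for all $x\ne0$, then their algorithm finds an $\epsilon$-approximate minimizer of $F-\langle s,\cdot\rangle$ in $O(u_R/(\ell_R\epsilon^2))$ steps. By (7), taking $F=\mathcal V$ and $R=P$ gives $u_R/\ell_R\le2\alpha$. The eigenvalue statement follows from (7) with $\lambda=0$. ∎

### B.3 Deferred proofs from Section 6

It suffices to consider deterministic algorithms. In each proof we run an *ideal execution* with simplified answers, and show that it agrees with the true execution with probability at least $9/10$.

**Proof of Theorem 6.1.**

*The instance.* Let $m=r/2$, and take disjoint layers $V_0,\dots,V_L$ of size $m$. Let $\sigma_k\in\{\pm1\}^{V_k}$ be independent uniformly random vectors with sum zero, extended by zero to other vertices. Put $s=\sigma_0$ and $\tau^2=8m\ln(80q^2)$. For $1\le k\le L$, the hyperedge $h_k=V_{k-1}\cup V_k$ has cut function
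$$\delta_k(A)=\min\big\{\,|A|,\ 2m-|A|,\ \tau+m-|\sigma_{k-1}(A)+\sigma_k(A)|\,\big\}.$$

To see that this is a cut function, attach the positive vertices of $h_k$ to one auxiliary vertex and the negative ones to another, by unit edges. Join the two auxiliary vertices by an edge of weight $\tau$. Then $\delta_k$ is the graph cut minimized over the sides of the auxiliary vertices.

If $A$ contains $a_+$ positive and $a_-$ negative vertices, this description gives
$$\delta_k(A)\ge\min\{a_+,m-a_+\}+\min\{a_-,m-a_-\}.$$
The vectors $\sigma_{k-1}-\sigma_k$ and $\mathbf 1_{V_{k-1}}-\mathbf 1_{V_k}$ have entries $\pm1$ on $h_k$, and they sum to zero on each sign class. Therefore
$$|\langle\sigma_{k-1}-\sigma_k,x\rangle|\le f_k(x),\qquad|\langle\mathbf 1_{V_{k-1}}-\mathbf 1_{V_k},x\rangle|\le f_k(x). \tag{8}$$

Take $x$ to be $t$ times the indicator of all positive vertices. Its objective value is at most $L\tau^2t^2/2-tm/2$. Optimizing over $t$ gives $\mathrm{OPT}\le-m^2/(8L\tau^2)$.

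*Hiding the layers.* Call $A\subseteq h_k$ *balanced* if $|\sigma_{k-1}(A)+\sigma_k(A)|\le\tau$. Balanced sets have the generic value $\min\{|A|,2m-|A|\}$. By Hoeffding's inequality for sampling without replacement, a set independent of $\sigma_{k-1},\sigma_k$ is unbalanced with probability at most $4e^{-\tau^2/(8m)}$.

In round $t$ of the ideal execution, answer queries to $h_k$ truthfully if $k\le t$, and generically otherwise. By induction, the messages through round $t$ depend only on $\sigma_0,\dots,\sigma_t$. A query to $h_k$ in a round $t<k$ depends only on $\sigma_0,\dots,\sigma_{t-1}$, so it is independent of $\sigma_{k-1},\sigma_k$. Likewise, the output $x$ is independent of $\sigma_{L-1},\sigma_L$.

There are at most $L^2q+r\le2q^2$ generically answered queries and level sets of $x$ on $h_L$. With probability at least $9/10$, all of them are balanced. The ideal execution is then the true one.

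On balanced sets, $|\sigma_{L-1}(A)|\le\delta_L(A)$. Hence $|\langle\sigma_{L-1},x\rangle|\le f_L(x)$. Telescoping (8) yields
$$|\langle s,x\rangle|\le\sum_{k=1}^Lf_k(x)\le\sqrt{2L\,U(x)} .$$
The output thus has value at least $-L/2$. This exceeds $\mathrm{OPT}/\xi$ whenever $32\xi L^2\ln(80q^2)<m$, which holds for small $c$.

*The spectral gap.* We have $f_k(x)\le\|x_{h_k}\|_1\le\sqrt r\,\|x_{h_k}\|$. Dividing the cut functions by $\sqrt r$ therefore gives the normalization of [1].

Put $j=\min\{|A|,2m-|A|\}$. Then $\delta_k(A)\ge\min\{j,\tau\}\ge\sqrt j$, which is at least the distance from $\mathbf 1_A$ to the constant vectors. Integrating over level sets, $f_k(x)$ is at least the distance from $x_{h_k}$ to the constant vectors.

Let $\bar x_k$ be the mean of $x$ on $V_k$. By (8), $|\bar x_k-\bar x_{k-1}|\le f_k(x)/m$. Since $L^2\le m$,
$$\|x-\bar x_0\mathbf 1\|^2=\sum_k\|x_{V_k}-\bar x_k\mathbf 1\|^2+m\sum_k(\bar x_k-\bar x_0)^2\le2\sum_kf_k(x)^2 .$$
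All degrees are at most $2$, so $D[x]\le4\sum_kf_k(x)^2$ for $x\perp D\mathbf 1$. After scaling, $\lambda_G\ge1/(4r)$. ∎

**Proof of Theorem 6.2.**

*The instance.* Put $m=\lfloor n/(10(L+2))\rfloor$ and $\tau=C\sqrt{m\log q}$, for a large absolute constant $C$. Choose uniformly random disjoint sets $P_0,\dots,P_L$ of size $m$. The remaining set $W_0$ has at least $9(L+2)m$ vertices. Let $s=\mathbf 1_{P_0}-(m/n)\mathbf 1$. Define groups
$$G_0=P_0,\qquad G_k=P_{k-1}\cup P_k\ \ (1\le k\le L),\qquad G_{L+1}=P_L .$$

For $e\in\{0,1\}$ and $t\ge1$, build a graph with an auxiliary root. Each group $G_k$ with $k\equiv e\pmod2$ and $k\le t$ gets an auxiliary center. The center is joined to the members of its group by unit edges, and to the root by an edge of weight $\tau$. Every other vertex of $V$ is joined directly to the root by a unit edge. Let $\delta_e^{t}(A)$ be the cut value minimized over the sides of the auxiliary vertices.

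The two hyperedges carry $\delta_e=\delta_e^{L+1}$. Note that $\delta_e\le\delta_e^t$. The set $S^*=\bigcup_kP_k$ has $\delta_e(S^*)\le(L+2)\tau$ and $s(S^*)\ge m/2$. Optimizing over multiples of its indicator gives
$$\mathrm{OPT}\le-\frac{m^2}{16(L+2)^2\tau^2}<-\xi$$
when $c$ is small enough.

*Hiding the groups.* In round $t\le L$ of the ideal execution, answer queries using $\delta_e^t$. Let $t_e\in\{t-1,t\}$ have parity $e$. By induction, these answers and the queries of hyperedge $e$ depend only on $P_0,\dots,P_{t_e}$.

Condition on these sets, and let $W$ be the complement of their union. Call $G_k$ *omitted* if $k\equiv e\pmod 2$ and $k>t$. The omitted groups partition $W\setminus W_0$, and each is a uniformly random subset of $W$. For a query $A$, put $p=|A\cap W|/|W|$. Call $A$ *balanced* if every omitted group $G$ satisfies
$$\big||A\cap G|-p|G|\big|\le\tau/8 .$$
Treat the level sets of the output as additional queries to both hyperedges in one further round. By Hoeffding's inequality and a union bound, all queries are balanced with probability at least $9/10$, provided $C$ is large.

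We claim that $\delta_e(A)=\delta_e^t(A)$ for balanced $A$. By complementing, assume $p\le1/2$. Consider an omitted group $G$ with $a=|A\cap G|$. In $\delta_e$, it costs $\min\{a,\tau+|G|-a\}=a$ when the root is outside $A$. So the two functions have the same total for this position of the root.

When the root is on the side of $A$, the group costs $\min\{|G|-a,\tau+a\}$. The two totals again agree, unless some omitted group has $|G|-2a>\tau$. In that case, balance implies $1-2p\ge\tau/(4m)$. Moving the root to the side of $A$ then increases the cost of $W_0$ by
$$|W_0|-2|A\cap W_0|\ge(1-2p)|W_0|-(L+2)\tau/4\ge2(L+2)\tau .$$
It decreases the cost of each group by at most $\tau$. The outside position is therefore optimal for $\delta_e$, and hence also for $\delta_e^t\ge\delta_e$. This proves the claim, so the ideal execution is the true one.

*The output.* Suppose the algorithm uses $t-1<L$ rounds. Let $A$ be a level set of its output $x$, and put $a_k=|A\cap P_k|$ and $b=\delta_0(A)+\delta_1(A)=\delta_0^t(A)+\delta_1^t(A)$. By complementing $A$, assume that the outside position of the root is optimal in the graph for $\delta_e^t$ with $e\not\equiv t\pmod 2$. Each $G_k$ with $1\le k\le t$ costs at least $|a_{k-1}-a_k|$ in the graph that contains it. Thus
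$$b\ge|A\setminus(P_0\cup\dots\cup P_{t-1})|+\sum_{k=1}^t|a_{k-1}-a_k| .$$
The first term is at least $a_t$. It follows that $a_k\le b$ for all $k\le t$, and that $|A|\le(t+1)b$. Since $(t+1)m\le n$, we obtain $|s(A)|\le b$.

Integrating over level sets gives $|\langle s,x\rangle|\le f_0(x)+f_1(x)\le2\sqrt{U(x)}$. The output therefore has value at least $-1$, which is greater than $\mathrm{OPT}/\xi$. ∎
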